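\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bell}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimizing Young's inequality for Stieltjes integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant in Young's inequality for the Stieltjes integral of two
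H\"older paths in Banach spaces, for all admissible exponents. The same number is
the best constant in the $p$-variation bounds for the L\'evy area and for the
second iterated integral. We also compute the exact coefficient that replaces the
residue of Young's zeta function at the critical exponents, both for Banach and
for Hilbert spaces. The proofs rest on a Bellman inequality in which an interval
is split into three unequal parts.
\end{abstract}

\section{Introduction}

\subsection{The Stieltjes integral of a Lipschitz path}

Let $X$ and $Y$ be real Banach spaces, paired by a bilinear form such that
$|\langle x,y\rangle|\le\|x\|\,\|y\|$. A \emph{path} is a continuous function on
a compact interval. For paths $f$ in $X$ and $g$ in $Y$ and an interval
$I=[s,t]$, put $\Delta_If=f(t)-f(s)$ and
\begin{equation*}
T(I)=\int_s^t\big\langle f(x)-f(s),\dd g(x)\big\rangle .
\end{equation*}
Thus $T(I)$ is the error made when the integrand is frozen at the left endpoint.
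Denote by $[f]_\alpha$ the H\"older seminorm $\sup_I\|\Delta_If\|/|I|^\alpha$.
If $f$ is Lipschitz, then integration by parts gives
\begin{equation}\label{Lip}
|T([0,1])|=\Big|\int_0^1\big\langle \dd f(x),g(1)-g(x)\big\rangle\Big|
\le\frac{1}{1+\beta}\,[f]_1[g]_\beta .
\end{equation}
The real functions $f(x)=x$ and $g(x)=-(1-x)^\beta$ turn this into an equality.
We are going to determine what takes the place of $\frac1{1+\beta}$ when neither
path has bounded variation.

\subsection{Background on Young's inequality}

The following notation is fixed for the whole paper:
\begin{equation*}
0<\alpha,\beta\le1,\qquad \theta=\alpha+\beta>1,\qquad \eps=\theta-1,\qquad
p=\frac1\alpha,\quad q=\frac1\beta .
\end{equation*}
The $p$-variation of $f$ on $I$ is
$\|f\|_{p,I}=\sup\big(\sum_k\|\Delta_{I_k}f\|^p\big)^{1/p}$, where the supremum
is over finite partitions of $I$ into intervals. We omit $I$ if $I=[0,1]$.
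Clearly, $\|f\|_p\le[f]_\alpha$.

In 1936, L.~C.~Young~\cite{Young} proved that the Riemann--Stieltjes integral
exists as soon as $\|f\|_p$ and $\|g\|_q$ are finite, and that
\begin{equation}\label{IneqK}
|T([0,1])|\le K\,\|f\|_p\|g\|_q .
\end{equation}
This estimate is also called the Love--Young or the Young--Lo\`eve inequality.
Young treated scalar functions and had $K=1+\zeta(\theta)$. For Banach spaces,
see~\cite[Theorem~1.16]{LCL} and~\cite[Chapter~3]{DN}; the constant in the latter
book is $\zeta(\theta)$. Another common choice is the larger number
$(1-2^{1-\theta})^{-1}$, see~\cite[Theorem~6.8]{FV}. The inequality, with a
constant that does not depend on the spaces, is the starting point of Lyons'
theory of rough paths~\cite{Lyons}. It is most often used in the form
\begin{equation}\label{IneqC}
|T(I)|\le C\,[f]_\alpha[g]_\beta\,|I|^\theta .
\end{equation}
Here repeated bisection, as in the sewing lemma~\cite{FdLP,Gubinelli}, gives
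$C=(2^\theta-2)^{-1}$.

We also consider the symmetric remainder
\begin{equation*}
S(I)=\int_s^t\Big\langle f(x)-\frac{f(s)+f(t)}2,\dd g(x)\Big\rangle
=T(I)-\frac12\langle\Delta_If,\Delta_Ig\rangle .
\end{equation*}
This is the L\'evy area: for real $f$ and $g$, it is the signed area between the
curve $(f,g)$ and its chord. By~\eqref{IneqK}, it satisfies
\begin{equation}\label{IneqA}
|S([0,1])|\le A\,\|f\|_p\|g\|_q .
\end{equation}

\subsection{The best constants}

\begin{defn}
We write $K^\star_{p,q}$, $C^\star_{\alpha,\beta}$, and $A^\star_{p,q}$ for the
least constants with which \eqref{IneqK}, \eqref{IneqC}, and~\eqref{IneqA} hold
for all spaces $X$ and $Y$, all pairings, and all paths.
\end{defn}

These numbers are finite by Young's theorem. To our knowledge, none of them has
been found before for any $\alpha,\beta<1$. Our main result gives
$C^\star_{\alpha,\beta}$ in the entire range.

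\begin{thm}\label{Cthm}
We have $C^\star_{\alpha,\beta}=\Lambda(\alpha,\beta)$, where
\begin{equation}\label{Lambda}
\Lambda(\alpha,\beta)=\inf\Big\{
\frac{(a+b)^\alpha(b+c)^\beta}{1-a^\theta-b^\theta-c^\theta}\ \Big|\
a,c>0,\ b\ge0,\ a+b+c=1\Big\},
\end{equation}
and there are nonconstant paths for which \eqref{IneqC} is an equality with this
constant. If $\alpha,\beta<1$, then
\begin{equation}\label{Explicit}
\Lambda(\alpha,\beta)=\frac{\alpha}{\theta}\cdot
\frac{(1-c)^{\alpha-1}(1-a)^{\beta}}{1-a^{\eps}},
\end{equation}
where $(a,b,c)$ is the only triple of positive numbers such that
\begin{equation}\label{System}
a+b+c=1,\qquad a^\eps+c^\eps=1+b^\eps,\qquad
\beta\,\frac{1-a^\eps}{1-a}=\alpha\,\frac{1-c^\eps}{1-c}.
\end{equation}
\end{thm}

If one of the exponents equals $1$, then $\Lambda=1/\theta$ by~\eqref{Lip} and
symmetry. If $\alpha=\beta<1$, then $a=c$, and the answer reads
\begin{equation*}
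\Lambda(\alpha,\alpha)=\frac{(1-a)^{\eps}}{2(1-a^{\eps})},\qquad\text{where}
\quad 2a^{\eps}=1+(1-2a)^{\eps},\quad 0<a<\frac12 .
\end{equation*}
For example, $\alpha=\beta=\frac34$ gives $(a,b,c)=(\frac49,\frac19,\frac49)$ and
$\Lambda=\frac{\sqrt5}2$. The bisection constant $(2^\theta-2)^{-1}$ is the value
of the quotient in~\eqref{Lambda} at $(\frac12,0,\frac12)$, and it is never
optimal when $\alpha,\beta<1$.

Recall that a \emph{control} is a nonnegative continuous superadditive function
of an interval that vanishes on one-point intervals.

\begin{cor}\label{Control}
If $\omega$ is a control such that $\|\Delta_If\|^p\le\omega(I)$ and
$\|\Delta_Ig\|^q\le\omega(I)$ for all $I$, then
$|T(I)|\le\Lambda(\alpha,\beta)\,\omega(I)^\theta$. If $z$ is a path in a Banach
space and $1\le p<2$, then, in the projective tensor norm,
\begin{equation*}
\Big\|\int_0^1\big(z(x)-z(0)\big)\otimes\dd z(x)\Big\|
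\le\Lambda\Big(\frac1p,\frac1p\Big)\|z\|_p^2 .
\end{equation*}
Both constants are the best possible.
\end{cor}

In \eqref{IneqK} and~\eqref{IneqA}, the variations of $f$ and $g$ may be spread
over the interval in different ways. For the area with equal exponents, this
extra freedom does not change the constant.

\begin{thm}\label{Athm}
If $1\le p<2$, then $A^\star_{p,p}=\Lambda(\frac1p,\frac1p)$. Consequently,
$0\le K^\star_{p,p}-\Lambda(\frac1p,\frac1p)\le\frac12$.
\end{thm}

We turn to general $p$ and $q$ and to the behavior near the critical line
$\theta=1$. In all asymptotic formulas, $\theta\to1$ while $\alpha,\beta\ge\delta$
for a fixed $\delta>0$, and the implied constants depend only on $\delta$. For
$0<\lambda<1$, set
\begin{equation}\label{kappa}
\kappa(\lambda)=\min_{r>0}\frac{r^\lambda}{\arsinh r+r\arsinh\frac1r}.
\end{equation}

\begin{thm}\label{Kthm}
For all admissible exponents,
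\begin{equation}\label{Chain}
\Lambda(\alpha,\beta)\le A^\star_{p,q}\le K^\star_{p,q}\le\frac1{\theta-1}
<\zeta(\theta)-\frac12 .
\end{equation}
Each of the first three numbers equals $\frac{\kappa(\alpha)}{\theta-1}+O(1)$.
Moreover, $\kappa(\frac12)=\frac1{2\log(1+\sqrt2)}$.
\end{thm}

The coefficient changes in the Euclidean setting. Let
$C^{\star,\Hil}_{\alpha,\beta}$ and $K^{\star,\Hil}_{p,q}$ be the least constants
in \eqref{IneqC} and~\eqref{IneqK} when $X=Y$ is an arbitrary Hilbert space
paired with itself by the inner product.

\begin{thm}\label{Hthm}
Both $C^{\star,\Hil}_{\alpha,\beta}$ and $K^{\star,\Hil}_{p,q}$ equal
$\frac{\eta(\alpha)}{\theta-1}+O(1)$, where
\begin{equation*}
\eta(\lambda)=\frac{\sin\pi\lambda}{\pi}
\sqrt{\Gamma(1+2\lambda)\,\Gamma(3-2\lambda)} .
\end{equation*}
In particular, $\eta(\frac12)=\frac1\pi$.
\end{thm}

The table compares the constants for $\alpha=\beta$.
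\begin{center}
\begin{tabular}{l|c|c}
 & value at $\theta=\frac32$ & coefficient of $(\theta-1)^{-1}$\\ \hline
$(1-2^{1-\theta})^{-1}$ & $3.414$ & $1.443$\\
$\zeta(\theta)$ & $2.612$ & $1$\\
$(2^\theta-2)^{-1}$ & $1.207$ & $0.721$\\
$C^\star_{\alpha,\alpha}=A^\star_{p,p}$ & $1.118$ & $0.567$\\
Hilbert spaces & & $0.318$
\end{tabular}
\end{center}

\begin{rem}
(a) By the Hahn--Banach theorem, the Banach space estimates extend to bilinear
maps of norm at most one with values in a third Banach space. All our upper
bounds apply to real functions, and Theorem~\ref{Hthm} improves Young's original
constant asymptotically by the factor $\pi$ as $p,q\to2$. Our examples, however,
are vector-valued, and we do not claim sharpness for $X=Y=\R$. Nor do we compute
$K^\star_{p,q}$ or the Hilbert space constants exactly.

\noindent(b) \L ochowski~\cite{Loch} strengthened \eqref{IneqK} in another
direction, replacing a power of $\|f\|_p$ by the same power of the oscillation of
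$f$, at the price of a larger constant.

\noindent(c) Some ingredients of our argument have precedents. Division into
three parts lowers the constant in the Rademacher--Menshov inequality, see
Kounias~\cite{Kounias}, and signed decompositions of partial sums were studied by
Fredman~\cite{Fredman}. The number $\frac1{2\log(1+\sqrt2)}$ occurs in
Efimov's estimate~\cite{Efimov} for the modulus of continuity in the Zygmund
class. The example for Theorem~\ref{Hthm} consists of two screw lines of von
Neumann and Schoenberg~\cite{vNS}. The scheme of the next subsection is
customary in the Bellman function method, see~\cite{NTV,Osekowski}.
\end{rem}

\subsection{Bellman function}

\begin{defn}
For $x\ge0$, let $\Bell(x)$ be the supremum of $|T(I)|$ over all spaces, all
pairings, and all paths on an interval $I$ of length $x$ such that
$[f]_\alpha\le1$ and $[g]_\beta\le1$.
\end{defn}

Rescaling shows that $\Bell(x)=C^\star_{\alpha,\beta}\,x^\theta$. The next two
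propositions say that $\Bell$ is the largest function of this form that obeys a
single inequality.

\begin{prop}\label{MainIneq}
For all $a,b,c\ge0$,
\begin{equation}\label{MI}
\Bell(a+b+c)\le\Bell(a)+\Bell(b)+\Bell(c)+(a+b)^\alpha(b+c)^\beta .
\end{equation}
\end{prop}

\begin{prop}\label{Extremal}
Let $M\ge0$, and suppose that the function $x\mapsto Mx^\theta$ satisfies
\eqref{MI} in place of $\Bell$. Then there are a Banach space $X$ and paths
$f\colon[0,1]\to X$ and $g\colon[0,1]\to X^*$ such that
\begin{equation*}
[f]_\alpha\le1,\qquad[g]_\beta\le1,\qquad T([0,1])=S([0,1])=M .
\end{equation*}
\end{prop}

\paragraph{Organization of the paper.} Section~\ref{s2} contains the splitting
identities and the proof of Proposition~\ref{MainIneq}. The extremal paths are
constructed in Section~\ref{s3}, where we also prove Theorem~\ref{Cthm} and
Corollary~\ref{Control}. Theorems~\ref{Athm}, \ref{Kthm}, and~\ref{Hthm} are
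proved in Sections~\ref{s4}, \ref{s5}, and~\ref{s6}, respectively.

\section{Basic properties of the remainders}\label{s2}

Along with $T$ and $S$, we use the remainder at the right endpoint,
\begin{equation*}
U(I)=\int_s^t\big\langle f(x)-f(t),\dd g(x)\big\rangle
=-\int_s^t\big\langle\dd f(x),g(x)-g(s)\big\rangle,\qquad I=[s,t].
\end{equation*}
Note that $S=\frac12(T+U)$. Reversal of time turns $T$ into $-U$. Therefore, $U$
satisfies \eqref{IneqK} and~\eqref{IneqC} with the same constants as $T$, and
$A^\star_{p,q}\le K^\star_{p,q}$. The second expression for $U$ shows that all our
constants are unchanged when $\alpha$ and $\beta$ are interchanged.

\begin{lem}\label{Split}
Let $I$ be divided into consecutive intervals $I_1,I_2,I_3$, possibly degenerate.
Put $P=I_1\cup I_2$ and $Q=I_2\cup I_3$. Then
\begin{align}
T(I)&=T(I_1)+U(I_2)+T(I_3)+\langle\Delta_Pf,\Delta_Qg\rangle,\label{SplitT}\\
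S(I)&=S(I_1)+S(I_2)+S(I_3)+\tfrac12\langle\Delta_Pf,\Delta_Qg\rangle
-\tfrac12\langle\Delta_Qf,\Delta_Pg\rangle.\label{SplitS}
\end{align}
\end{lem}

\begin{proof}
Let $I=[s,t]$ and $I_2=[u,v]$. On $Q=[u,t]$, write
$f(x)-f(s)=(f(x)-f(v))+\Delta_Pf$. Integration gives~\eqref{SplitT}. On
$P=[s,v]$, write $f(x)-f(t)=(f(x)-f(u))-\Delta_Qf$. This gives
\begin{equation*}
U(I)=U(I_1)+T(I_2)+U(I_3)-\langle\Delta_Qf,\Delta_Pg\rangle .
\end{equation*}
The average of the two identities is~\eqref{SplitS}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{MainIneq}}]
Apply \eqref{SplitT} to intervals of lengths $a$, $b$, and $c$. The absolute
values of the four terms on the right do not exceed $\Bell(a)$, $\Bell(b)$,
$\Bell(c)$, and $(a+b)^\alpha(b+c)^\beta$.
\end{proof}

When dealing with variations, we normalize $\|f\|_p=\|g\|_q=1$ and put
\begin{equation*}
\mu(x)=\|f\|_{p,[0,x]}^p,\qquad \nu(x)=\|g\|_{q,[0,x]}^q .
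\end{equation*}
For a path of finite $p$-variation in a metric space, $I\mapsto\|f\|^p_{p,I}$ is
a control~\cite[Proposition~5.8]{FV}. Hence $\mu$ and $\nu$ are continuous
nondecreasing maps of $[0,1]$ onto itself, and
\begin{equation}\label{Clocks}
\|\Delta_If\|\le\|f\|_{p,I}\le(\Delta_I\mu)^\alpha,\qquad
\|\Delta_Ig\|\le\|g\|_{q,I}\le(\Delta_I\nu)^\beta .
\end{equation}

\begin{lem}\label{Polygon}
Suppose that a path $f$ and a nondecreasing function $\tau$ are affine between
consecutive nodes $t_0<\dots<t_n$. If
$\|f(y)-f(x)\|\le(\tau(y)-\tau(x))^\alpha$ whenever $x\le y$ are nodes, then the
same holds for all $t_0\le x\le y\le t_n$.
\end{lem}

\begin{proof}
The nodes cut the set $\{t_0\le x\le y\le t_n\}$ into rectangles and triangles.
On each of them, the left-hand side minus the right-hand side is a convex
function that is nonpositive at the vertices.
\end{proof}

\begin{rem}
By Lemma~\ref{Polygon}, polygonal interpolation increases neither H\"older
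seminorms nor variations. The integrals of the interpolants are averages of left
and right Riemann sums, so they converge to the original integral. Thus all our
constants stay the same if only finite-dimensional spaces, of arbitrary
dimension, are allowed. Furthermore, every Riemann sum is the integral of two
polygonal paths that move in turn through the sampled values. Therefore,
\eqref{IneqK} and~\eqref{IneqA} hold with the same constants for discontinuous
functions whenever the integral exists.
\end{rem}

\section{The computation of $C^\star_{\alpha,\beta}$}\label{s3}

\subsection{The extremal paths}

For compact intervals $I,J\subset\R$, define
\begin{equation*}
R(I,J)=\theta\eps\int_I\int_J\sign(y-x)\,|y-x|^{\eps-1}\,\dd y\,\dd x .
\end{equation*}
The integral converges absolutely. The function $R$ is additive in each argument
and antisymmetric, so $R(I,I)=0$. It changes sign when both intervals are
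reflected about the origin. If $J$ begins where $I$ ends, then
\begin{equation}\label{Adjacent}
R(I,J)=(|I|+|J|)^\theta-|I|^\theta-|J|^\theta .
\end{equation}

\begin{lem}\label{Rectangles}
If $M$ is as in Proposition~\textup{\ref{Extremal}}, then
$M|R(I,J)|\le|I|^\alpha|J|^\beta$ for all $I$ and $J$.
\end{lem}

\begin{proof}
First, let $I$ and $J$ meet, with neither of them containing the other. After a
reflection, $I=I_1\cup I_2$ and $J=I_2\cup I_3$ for consecutive intervals of
lengths $a,b,c$, where $b=0$ is allowed. By~\eqref{Adjacent},
\begin{equation*}
R(I,J)=R(I_1,J)+R(I_2,I_3)=(a+b+c)^\theta-a^\theta-b^\theta-c^\theta\ge0 .
\end{equation*}
The required estimate is precisely the assumption on $M$.

Next, let $I$ and $J$ be disjoint. The kernel has constant sign on $I\times J$,
and its modulus is a nonincreasing function of $|y-x|$ because $\eps\le1$. So
$|R(I,J)|$ does not decrease when we slide the intervals together until they
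touch, and the first case applies.

Finally, let $J\subset I$, and let $I_-$ and $I_+$ be the parts of $I$ to the left
and to the right of $J$. Then $R(I,J)=R(I_-,J)+R(I_+,J)$, where the first term is
nonnegative and the second is nonpositive. By the first case,
\begin{equation*}
M|R(I,J)|\le\max_\pm M|R(I_\pm,J)|\le\max_\pm|I_\pm|^\alpha|J|^\beta
\le|I|^\alpha|J|^\beta .
\end{equation*}
If $I\subset J$, we split $J$ in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{Extremal}}]
For $x,y\in[0,1]$, put
\begin{equation}\label{rho}
\rho(x,y)=R([0,x],[0,y])=y^\theta-x^\theta-\sign(y-x)|y-x|^\theta .
\end{equation}
Let $X$ be the Banach space of real $\beta$-H\"older functions on $[0,1]$ that
vanish at zero, with the norm $[\,\cdot\,]_\beta$. Let $f(x)=M\rho(x,\cdot)$, and
let $g(y)\in X^*$ be the evaluation at $y$. Then $[g]_\beta\le1$ by the choice of
the norm. By Lemma~\ref{Rectangles}, $f(x)\in X$ and
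\begin{equation*}
\|\Delta_If\|=\sup_J\frac{M|R(I,J)|}{|J|^\beta}\le|I|^\alpha .
\end{equation*}
We have $f(0)=0$, $g(0)=0$, and $\langle f(x),g(y)\rangle=M\rho(x,y)$. Since
$\rho(x,x)=0$, every partition $0=x_0<\dots<x_n=1$ gives
\begin{equation}\label{Sums}
\sum_{k=1}^n\big\langle f(x_{k-1}),g(x_k)-g(x_{k-1})\big\rangle
=M\Big(1-\sum_{k=1}^n(x_k-x_{k-1})^\theta\Big).
\end{equation}
As the mesh tends to zero, we obtain $T([0,1])=M$. Also,
$\langle f(1),g(1)\rangle=0$, whence $S([0,1])=M$.
\end{proof}

By homogeneity and continuity, the function $Mx^\theta$ satisfies \eqref{MI} if
and only if $M\le\Lambda(\alpha,\beta)$. Thus Proposition~\ref{MainIneq} gives
$C^\star_{\alpha,\beta}\le\Lambda(\alpha,\beta)$, while
Proposition~\ref{Extremal} with $M=\Lambda(\alpha,\beta)$ gives the opposite
inequality and a case of equality. This proves the first assertion of
Theorem~\ref{Cthm}. The same pair of paths shows that
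\begin{equation}\label{LowerA}
A^\star_{p,q}\ge\Lambda(\alpha,\beta).
\end{equation}

\begin{proof}[Proof of Corollary~\textup{\ref{Control}}]
It suffices to consider $I=[0,1]$. Put $\tau(x)=\omega([0,x])$. By
superadditivity, $\omega(J)\le\Delta_J\tau$ for all $J$. Hence
$f=\tilde f\circ\tau$ and $g=\tilde g\circ\tau$ for paths on $[0,\omega(I)]$ with
$[\tilde f]_\alpha\le1$ and $[\tilde g]_\beta\le1$. A continuous nondecreasing
change of variable preserves the integral, so the first estimate follows
from~\eqref{IneqC}. The choice $\omega(J)=|J|$ shows that it is sharp.

Functionals of norm one on the projective tensor product are bilinear forms of
norm one. So the second estimate follows from the first with $f=g=z$ and
$\omega(J)=\|z\|_{p,J}^p$. To get equality, take the extremal pair with
$\alpha=\beta$, let $z=(f,g)$ in $X\oplus X^*$ with the maximum norm, and use the
form $((x,y),(x',y'))\mapsto\langle x,y'\rangle$.
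\end{proof}

\subsection{The optimal splitting}

We prove the second assertion of Theorem~\ref{Cthm}. Let $\alpha,\beta<1$, so that
$0<\eps<1$. We drop the normalization $a+b+c=1$ for a moment and use the variables
$s=a+b$, $t=b+c$, and $b$. Put $L=a+b+c=s+t-b$ and
\begin{equation*}
D(s,t,b)=L^\theta-(s-b)^\theta-b^\theta-(t-b)^\theta,\qquad
s,t>0,\quad 0\le b\le\min(s,t).
\end{equation*}
Then $1/\Lambda$ is the supremum of $D/(s^\alpha t^\beta)$, and this quotient is
invariant under dilations. If $s+t=1$, then $D\le L^\theta-c^\theta\le\theta s$,
and likewise $D\le\theta t$. Since $\alpha,\beta<1$, the quotient tends to zero,
uniformly in $b$, as $s\to0$ or $t\to0$. Hence the supremum is attained.

The derivative
\begin{equation*}
\frac{\partial D}{\partial b}=\theta\big(a^\eps+c^\eps-b^\eps-L^\eps\big)
\end{equation*}
is positive at $b=0$, by the strict subadditivity of $x^\eps$. It is negative at
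$b=\min(s,t)$, where $a$ or $c$ vanishes. So $a,b,c>0$ at every maximum point.
Normalize such a point by $L=1$. The three partial derivatives of the quotient
vanish there, which means that
\begin{equation*}
a^\eps+c^\eps=1+b^\eps,\qquad \theta(1-a^\eps)=\frac{\alpha D}{s},\qquad
\theta(1-c^\eps)=\frac{\beta D}{t}.
\end{equation*}
As $s=1-c$ and $t=1-a$, these relations imply \eqref{System}
and~\eqref{Explicit}.

It remains to check that \eqref{System} has only one positive solution. The
expression $a^\eps+c^\eps-(1-a-c)^\eps$ is strictly increasing in each of $a$
and~$c$. Hence, among the solutions of the first two equations, $c$ is a strictly
decreasing function of $a$. By strict concavity, $(1-x^\eps)/(1-x)$ is strictly
decreasing on $(0,1)$. Thus the left-hand side of the third equation strictly
decreases with $a$, and the right-hand side strictly increases. This proves
uniqueness. The same monotonicity gives $a=c$ when $\alpha=\beta$.
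Theorem~\ref{Cthm} is proved.

\section{The computation of $A^\star_{p,p}$}\label{s4}

Let $\alpha=\beta$ and $A=A^\star_{p,p}$. In view of~\eqref{LowerA}, we need to
show that $A\le\Lambda(\alpha,\alpha)$. If $\mu\ne\nu$, the cross terms
in~\eqref{SplitS} may be larger than for H\"older paths. We will see that this
gain is offset by the deficit in the inequality between the geometric and the
arithmetic means on the two outer intervals.

Observe first that $A\ge\frac12$. Indeed, let a real function $f$ increase from
$0$ to $1$ while $g$ rests at $0$, and then let $g$ increase to $1$ while $f$
rests. For this pair, $S([0,1])=\frac12$.

Fix $a,c>0$ and $b\ge0$ with $a+b+c=1$, and put $s=a+b$, $t=b+c$. Let
$\|f\|_p=\|g\|_p=1$. Divide $[0,1]$ into consecutive intervals $I_1,I_2,I_3$ on
which $\frac12(\mu+\nu)$ has the increments $a,b,c$. Write $\mu_k$ and $\nu_k$ for
the increments of $\mu$ and $\nu$ on $I_k$. For some real $x$ and $y$,
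\begin{equation*}
\mu_1=a+x,\quad\nu_1=a-x,\qquad\mu_3=c+y,\quad\nu_3=c-y .
\end{equation*}
The increments of $\mu$ and $\nu$ are then $s-y$ and $s+y$ on $P$, and $t-x$ and
$t+x$ on $Q$. By~\eqref{Clocks} and the concavity of $u\mapsto u^\alpha$, the sum
of the absolute values of the two cross terms in~\eqref{SplitS} is at most
\begin{equation*}
\frac{\big((s-y)(t+x)\big)^\alpha+\big((t-x)(s+y)\big)^\alpha}2
\le(st-xy)^\alpha\le(st)^\alpha+\alpha(st)^{\alpha-1}|xy| .
\end{equation*}
Next, $|S(I_k)|\le A(\mu_k\nu_k)^\alpha$. Using $\mu_2\nu_2\le b^2$ and concavity
again, we get
\begin{align*}
\sum_{k=1}^3(\mu_k\nu_k)^\alpha
&\le(a^2-x^2)^\alpha+b^\theta+(c^2-y^2)^\alpha\\
&\le a^\theta+b^\theta+c^\theta-\alpha\big(a^{2\alpha-2}x^2+c^{2\alpha-2}y^2\big)\\
&\le a^\theta+b^\theta+c^\theta-2\alpha(ac)^{\alpha-1}|xy| .
\end{align*}
Since $ac\le st$, $\alpha\le1$, and $2A\ge1$, we have
$(st)^{\alpha-1}\le2A(ac)^{\alpha-1}$. So the total coefficient of $|xy|$ is
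nonpositive, and
\begin{equation*}
|S([0,1])|\le(st)^\alpha+A\big(a^\theta+b^\theta+c^\theta\big).
\end{equation*}
Taking the supremum over the spaces and the paths, we find that
$A(1-a^\theta-b^\theta-c^\theta)\le(st)^\alpha$. Thus
$A\le\Lambda(\alpha,\alpha)$. The last assertion of Theorem~\ref{Athm} follows
from $A^\star_{p,p}\le K^\star_{p,p}$ and
$|T([0,1])-S([0,1])|\le\frac12\|f\|_p\|g\|_p$.

\section{Proof of Theorem~\ref{Kthm}}\label{s5}

\subsection{Estimates for all exponents}

\begin{lem}\label{Kbound}
Let $\alpha<1$, $\gamma=1-\alpha$, and $\sigma=\beta/\gamma=1+\eps/\gamma$. If
$a,c>0$, $b\ge0$, and $a+b+c=1$, then
\begin{equation}\label{Kformula}
K^\star_{p,q}\le
\frac{(b+c)^\beta}{(1-c^\sigma)^\gamma-(a^\sigma+b^\sigma)^\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Write $K=K^\star_{p,q}$ and let $\|f\|_p=\|g\|_q=1$. This time we choose
$I_1,I_2,I_3$ so that $\nu$ has the increments $a,b,c$. Let $\mu_1,\mu_2,\mu_3$ be
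the increments of $\mu$; their sum is $1$. We use \eqref{SplitT}, \eqref{Clocks},
and then H\"older's inequality with the exponents $\frac1\alpha$ and
$\frac1\gamma$ twice:
\begin{align*}
|T([0,1])|
&\le(\mu_1+\mu_2)^\alpha(b+c)^\beta
+K\big(\mu_1^\alpha a^\beta+\mu_2^\alpha b^\beta+\mu_3^\alpha c^\beta\big)\\
&\le(\mu_1+\mu_2)^\alpha\big((b+c)^\beta+K(a^\sigma+b^\sigma)^\gamma\big)
+K\mu_3^\alpha c^\beta\\
&\le\Big(\big((b+c)^\beta+K(a^\sigma+b^\sigma)^\gamma\big)^{1/\gamma}
+K^{1/\gamma}c^\sigma\Big)^\gamma .
\end{align*}
So $K$ is bounded by the last expression, that is,
$K(1-c^\sigma)^\gamma\le(b+c)^\beta+K(a^\sigma+b^\sigma)^\gamma$. The denominator
in~\eqref{Kformula} is positive because $\sigma>1$.
\end{proof}

The first two inequalities in~\eqref{Chain} have already been proved. The last
one follows from the trapezoid rule for the strictly convex function
$x^{-\theta}$ on $[1,\infty)$. Let us show that $K^\star_{p,q}\le1/\eps$. By
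symmetry, we may assume that $\alpha\le\beta$. For $\alpha=1$, the claim is the
trivial bound $K^\star_{1,1}\le1$. Otherwise, $\eps<1$ and
$\gamma\ge\frac{1-\eps}2$. Put $x=\eps/\gamma$ and $\ell=\log2$.
Lemma~\ref{Kbound} with $(a,b,c)=(\frac12,0,\frac12)$ gives
\begin{equation*}
K^\star_{p,q}\le\frac1{N-1},\qquad
N=(2^\sigma-1)^\gamma=2^\eps(2-2^{-x})^\gamma .
\end{equation*}
By the concavity of the logarithm on $[1,2]$ and the inequality
$2^x\ge1+\ell x$,
\begin{equation*}
\gamma\log(2-2^{-x})\ge\gamma\ell(1-2^{-x})\ge\frac{\ell^2\eps}{1+\ell x}
\ge\frac{\ell^2\eps(1-\eps)}{1-\eps+2\ell\eps}\ge\frac\ell2\,\eps(1-\eps).
\end{equation*}
Hence $\log N-\log(1+\eps)\ge\psi(\eps)$, where
$\psi(u)=\ell u+\frac\ell2u(1-u)-\log(1+u)$. We have $\psi(0)=\psi(1)=0$ and
$\psi'(0)=\frac32\ell-1>0$, while $\psi''(u)=(1+u)^{-2}-\ell$ changes sign once,
from plus to minus. So $\psi$ first increases and then decreases on $[0,1]$, and
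therefore $\psi\ge0$ there. Thus $N\ge1+\eps$, and \eqref{Chain} is proved.

\subsection{The critical line}

For $a,b,c\ge0$ and $L=a+b+c$, put
\begin{equation*}
E(a,b,c)=L\log L-a\log a-b\log b-c\log c .
\end{equation*}

\begin{lem}\label{Entropy}
For $0<\lambda<1$ and $a,b,c\ge0$,
\begin{equation}\label{EntropyIneq}
\kappa(\lambda)E(a,b,c)\le(a+b)^\lambda(b+c)^{1-\lambda}.
\end{equation}
Equality holds for a positive triple with sum $1$, and the value of $E$ at this
triple is bounded away from zero when $\lambda$ stays in a compact subset of
$(0,1)$. The function $\kappa$ is locally Lipschitz, and
$\kappa(\frac12)=\frac1{2\log(1+\sqrt2)}$.
\end{lem}

\begin{proof}
Fix $s=a+b>0$ and $t=b+c>0$. As a function of $b\in[0,\min(s,t)]$, the quantity
$E$ has the derivative $\log\frac{ac}{bL}$. Since $ac-bL=st-2b(s+t)+2b^2$
decreases on this interval, the maximum is attained at $b=\frac12(s+t-d)$, where
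$d=\sqrt{s^2+t^2}$. At this point, $a,b,c>0$ and
\begin{equation*}
\frac La=\frac{t+d}s,\qquad\frac Lc=\frac{s+d}t,\qquad
\frac Lb=\frac La\cdot\frac Lc .
\end{equation*}
Therefore, the maximum equals
\begin{equation*}
s\log\frac La+t\log\frac Lc=t\,G\Big(\frac st\Big),\qquad
G(r)=\arsinh r+r\arsinh\frac1r .
\end{equation*}
Comparison with~\eqref{kappa} gives \eqref{EntropyIneq}, with equality when $b$ is
as above and $r=s/t$ minimizes $r^\lambda/G(r)$. This quotient tends to infinity
as $r\to0$ or $r\to\infty$, locally uniformly in $\lambda$. So minimizers exist
and stay in a compact subset of $(0,\infty)$. If $L=1$, then $s+t\ge1$. Thus $s$,
$t$, and $E=tG(s/t)$ are bounded away from zero.

The function $\log\kappa$ is a finite minimum of a family of affine functions.
So it is concave, and hence locally Lipschitz. Finally,
$G'(r)=\arsinh\frac1r$, and the derivative of $\sqrt r/G(r)$ has the sign of
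$\chi(r)=\arsinh r-r\arsinh\frac1r$. We have $\chi(1)=0$ and
\begin{equation*}
\chi'(r)=\frac2{\sqrt{1+r^2}}-\arsinh\frac1r\ge\frac{\sqrt2-1}r>0,\qquad r\ge1 .
\end{equation*}
As $\sqrt r/G(r)$ is invariant under $r\mapsto1/r$, its minimum is
$1/G(1)=1/(2\arsinh1)$.
\end{proof}

We may assume that $\eps\le\delta/2$. Then $\alpha$ and $1-\beta=\alpha-\eps$
belong to $[\frac\delta2,1-\frac\delta2]$. Let $a+b+c=1$. The inequality
$1-u^\eps\le\eps\log\frac1u$ gives
$1-a^\theta-b^\theta-c^\theta\le\eps E(a,b,c)$. At least one of the numbers $b+c$
and $a+b$ is not less than $\frac12$. We apply \eqref{EntropyIneq} with
$\lambda=\alpha$ in the first case and with $\lambda=1-\beta$ in the second, and
obtain
\begin{equation*}
\Lambda(\alpha,\beta)\ge\frac{2^{-\eps}}{\eps}
\min\big(\kappa(\alpha),\kappa(\alpha-\eps)\big)
=\frac{\kappa(\alpha)}\eps+O(1).
\end{equation*}

For the upper bound, take the triple that gives equality in~\eqref{EntropyIneq}
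for $\lambda=\alpha$, and let $E=E(a,b,c)$. By concavity and the inequality
$1-c^\sigma\le\sigma(a+b)$, the denominator in~\eqref{Kformula} is at least
\begin{equation*}
\frac{\gamma\,(1-a^\sigma-b^\sigma-c^\sigma)}{(1-c^\sigma)^\alpha}
\ge\frac{\gamma\,(1-a^\sigma-b^\sigma-c^\sigma)}{\sigma^\alpha(a+b)^\alpha}.
\end{equation*}
Since $1-e^{-v}\ge v-\frac{v^2}2$ for $v\ge0$ and $u\log^2u\le4e^{-2}<\frac23$ on
$[0,1]$, we have
\begin{equation*}
1-a^\sigma-b^\sigma-c^\sigma\ge(\sigma-1)E-(\sigma-1)^2 .
\end{equation*}
Recall that $\gamma(\sigma-1)=\eps$ and $(b+c)^\beta\le(b+c)^{1-\alpha}$. Thus,
for small $\eps$,
\begin{equation*}
K^\star_{p,q}\le\frac{\sigma^\alpha\kappa(\alpha)E}{\eps\,(E-\eps/\gamma)}
=\frac{\kappa(\alpha)}\eps+O(1).
\end{equation*}
Together with~\eqref{Chain}, this completes the proof of Theorem~\ref{Kthm}.

\section{Proof of Theorem~\ref{Hthm}}\label{s6}

We will use the classical integral
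\begin{equation}\label{Sine}
m(\lambda)\int_0^\infty4\sin^2\frac{uv}2\,\frac{\dd u}{u^{1+2\lambda}}
=|v|^{2\lambda},\qquad m(\lambda)=\frac{\Gamma(1+2\lambda)\sin\pi\lambda}{\pi},
\quad0<\lambda<1 .
\end{equation}
The function $m$ is smooth and positive, and
$\eta(\lambda)=\sqrt{m(\lambda)m(1-\lambda)}$. As before, let $\eps\le\delta/2$.
Since $C^{\star,\Hil}_{\alpha,\beta}\le K^{\star,\Hil}_{p,q}$, it suffices to
estimate the first constant from below and the second from above.

\subsection{The lower bound}

Regard the complex space $L^2(0,\infty)$ as a real Hilbert space with the inner
product $\re\int u\bar v$. Define
\begin{equation*}
f(x)(\xi)=\sqrt{m(\alpha)}\;\frac{e^{ix\xi}-1}{\xi^{\alpha+1/2}},\qquad
g(y)(\xi)=-i\sqrt{m(\beta)}\;\frac{e^{iy\xi}-1}{\xi^{\beta+1/2}} .
\end{equation*}
By~\eqref{Sine}, $[f]_\alpha=[g]_\beta=1$. Moreover,
\begin{equation*}
\langle f(x),g(y)\rangle=\sqrt{m(\alpha)m(\beta)}\int_0^\infty
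\frac{\sin(y-x)\xi+\sin x\xi-\sin y\xi}{\xi^{1+\theta}}\,\dd\xi .
\end{equation*}
The numerator does not change if we replace each $\sin v\xi$ by $\sin v\xi-v\xi$.
After that, the three integrals converge separately. Rescaling each of them, we
get $\langle f(x),g(y)\rangle=M\rho(x,y)$, where $\rho$ is given by~\eqref{rho} and
\begin{equation*}
M=\sqrt{m(\alpha)m(\beta)}\int_0^\infty\frac{\xi-\sin\xi}{\xi^{1+\theta}}\,\dd\xi .
\end{equation*}
By~\eqref{Sums}, $T([0,1])=M$. The last integral is at least
$\int_1^\infty(\xi-1)\xi^{-1-\theta}\dd\xi=\frac1\eps-\frac1\theta$. Since
$\beta=1-\alpha+\eps$, we conclude that
$C^{\star,\Hil}_{\alpha,\beta}\ge\eta(\alpha)/\eps+O(1)$.

\subsection{The upper bound}

We may assume that $\alpha\le\beta$, so that $\beta>\frac12$. Let $f(0)=g(0)=0$
and $\|f\|_p=\|g\|_q=1$. As $|T-S|\le\frac12$, it is enough to estimate $S$.

We begin with a change of time. Let $w=0$ if $\alpha\le\frac12$, and let
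$w=\frac12$ otherwise. Given a partition $0=x_0<\dots<x_n=1$, put
\begin{equation*}
t_k=w\mu(x_k)+(1-w)\nu(x_k)+\eps x_k .
\end{equation*}
Then $0=t_0<\dots<t_n=1+\eps$. Let $\tilde f,\tilde g,\tilde\mu,\tilde\nu$ be the
continuous functions on $\R$ that take the values
$f(x_k),g(x_k),\mu(x_k),\nu(x_k)$ at $t_k$, are affine between the nodes, and are
constant on the two remaining rays. The area of the new pair is
\begin{equation}\label{Stilde}
\tilde S=\frac12\iint_{\R^2}\sign(y-x)\,
\big\langle\tilde f'(x),\tilde g'(y)\big\rangle\,\dd x\,\dd y .
\end{equation}
It tends to $S([0,1])$ as the mesh of the partition tends to zero. So we need a
bound for $\tilde S$ that does not depend on the partition. For $h>0$, let
\begin{equation*}
\Omega_f(h)=\int_\R\|\tilde f(x+h)-\tilde f(x)\|^2\,\dd x,
\end{equation*}
and define $\Omega_g$ in the same way.

\begin{lem}\label{Modulus}
We have $\Omega_f(h)\le4^\eps(1+h)h^{2\alpha}$ and
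$\Omega_g(h)\le4^\eps(1+h)h^{2\beta}$.
\end{lem}

\begin{proof}
Put $d(x)=\tilde\mu(x+h)-\tilde\mu(x)$. This function is nonnegative, vanishes
outside $[-h,1+\eps]$, and has the integral $h$. By \eqref{Clocks} and
Lemma~\ref{Polygon}, $\Omega_f(h)\le\int d^{2\alpha}$. The corresponding
statements hold for $g$, $\tilde\nu$, and $\beta$.

Let $\alpha\le\frac12$. H\"older's inequality gives
$\Omega_f(h)\le(1+\eps+h)^{1-2\alpha}h^{2\alpha}$, and $1+\eps\le4^\eps$. The
function $\tilde\nu$ is $1$-Lipschitz, so $\Omega_g(h)\le h^{2\beta-1}\cdot h$.

Let $\alpha>\frac12$. Now $\tilde\mu$ and $\tilde\nu$ are $2$-Lipschitz, whence
$\Omega_f(h)\le(2h)^{2\alpha-1}h$ and $\Omega_g(h)\le(2h)^{2\beta-1}h$. It remains
to note that $0<2\alpha-1\le2\beta-1\le2\eps$.
\end{proof}

Let $\Phi(\xi)=\int\tilde f'(x)e^{-ix\xi}\dd x$ and
$\Psi(\xi)=\int\tilde g'(x)e^{-ix\xi}\dd x$. These functions take values in the
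complexified Hilbert space. We substitute
$\sign u=\frac2\pi\int_0^\infty\frac{\sin u\xi}\xi\dd\xi$ into~\eqref{Stilde}. The
partial integrals are uniformly bounded, so we obtain
\begin{equation}\label{Fourier}
\tilde S=\frac1\pi\int_0^\infty\im\big\langle\Phi(\xi),\Psi(\xi)\big\rangle\,
\frac{\dd\xi}\xi .
\end{equation}
The derivative $\tilde f'$ vanishes outside $[0,2]$, and $\|\tilde f\|\le1$.
Integration by parts gives $\|\Phi(\xi)-f(1)\|\le4\xi$, and similarly
$\|\Psi(\xi)-g(1)\|\le4\xi$. As $\langle f(1),g(1)\rangle$ is real, the interval
$(0,1)$ contributes $O(1)$ to~\eqref{Fourier}.

For the high frequencies, we use Plancherel's theorem in the form
\begin{equation}\label{Plancherel}
\Omega_f(h)=\frac1\pi\int_0^\infty4\sin^2\frac{h\xi}2\,
\frac{\|\Phi(\xi)\|^2}{\xi^2}\,\dd\xi .
\end{equation}
If $\xi\ge1$, then
$\int_0^14\sin^2\frac{h\xi}2\,\dd h=2(1-\frac{\sin\xi}\xi)\ge2(1-\sin1)$. Hence
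Lemma~\ref{Modulus} implies that
\begin{equation}\label{Mass}
\int_1^\infty\|\Phi(\xi)\|^2\xi^{-2}\,\dd\xi=O(1).
\end{equation}
Put $\lambda=\alpha-\frac\eps2$, so that $1-\lambda=\beta-\frac\eps2$.
By~\eqref{Sine},
\begin{equation*}
\xi^{2\lambda}\le m(\lambda)\Big(\int_0^14\sin^2\frac{h\xi}2\,
\frac{\dd h}{h^{1+2\lambda}}+\frac2\lambda\Big).
\end{equation*}
We multiply this by $\frac1\pi\|\Phi(\xi)\|^2\xi^{-2}$, integrate over
$[1,\infty)$, and apply \eqref{Plancherel}, \eqref{Mass}, and
Lemma~\ref{Modulus}:
\begin{equation*}
\frac1\pi\int_1^\infty\|\Phi(\xi)\|^2\xi^{2\lambda-2}\,\dd\xi
\le4^\eps m(\lambda)\int_0^1(1+h)h^{\eps-1}\,\dd h+O(1)
=\frac{m(\lambda)}\eps+O(1).
\end{equation*}
The same argument for $g$, with $1-\lambda$ in place of $\lambda$, gives
\begin{equation*}
\frac1\pi\int_1^\infty\|\Psi(\xi)\|^2\xi^{-2\lambda}\,\dd\xi
\le\frac{m(1-\lambda)}\eps+O(1).
\end{equation*}
Finally, we write $\xi^{-1}=\xi^{\lambda-1}\xi^{-\lambda}$ in~\eqref{Fourier} and
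use the Cauchy--Schwarz inequality on $[1,\infty)$. The result is
\begin{equation*}
|\tilde S|\le\frac{\eta(\lambda)}\eps+O(1)=\frac{\eta(\alpha)}\eps+O(1).
\end{equation*}
Theorem~\ref{Hthm} is proved.

\begin{thebibliography}{99}

\bibitem{DN} R. M. Dudley, R. Norvai\v sa, \emph{Concrete Functional Calculus}.
Springer Monographs in Mathematics, Springer, New York, 2011.

\bibitem{Efimov} A. V. Efimov, \emph{Estimation of the modulus of continuity of
functions of class $\widetilde H^1_2$}. Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{21} (1957), 283--288 (in Russian).

\bibitem{FdLP} D. Feyel, A. de La Pradelle, \emph{Curvilinear integrals along
enriched paths}. Electron. J. Probab. \textbf{11} (2006), 860--892.

\bibitem{Fredman} M. L. Fredman, \emph{The complexity of maintaining an array and
computing its partial sums}. J. ACM \textbf{29} (1982), 250--260.

\bibitem{FV} P. K. Friz, N. B. Victoir, \emph{Multidimensional Stochastic
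Processes as Rough Paths}. Cambridge University Press, Cambridge, 2010.

\bibitem{Gubinelli} M. Gubinelli, \emph{Controlling rough paths}. J. Funct. Anal.
\textbf{216} (2004), 86--140.

\bibitem{Kounias} E. G. Kounias, \emph{A note on Rademacher's inequality}. Acta
Math. Acad. Sci. Hungar. \textbf{21} (1970), 447--448.

\bibitem{Loch} R. M. \L ochowski, \emph{A new inequality for the
Riemann--Stieltjes integrals driven by irregular signals in Banach spaces}.
arXiv:1602.02269.

\bibitem{Lyons} T. J. Lyons, \emph{Differential equations driven by rough
signals}. Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem{LCL} T. J. Lyons, M. Caruana, T. L\'evy, \emph{Differential Equations
Driven by Rough Paths}. Lecture Notes in Math. \textbf{1908}, Springer, Berlin,
2007.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{Bellman function in
stochastic control and harmonic analysis}. Oper. Theory Adv. Appl. \textbf{129},
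Birkh\"auser, Basel, 2001, 393--423.

\bibitem{vNS} J. von Neumann, I. J. Schoenberg, \emph{Fourier integrals and metric
geometry}. Trans. Amer. Math. Soc. \textbf{50} (1941), 226--251.

\bibitem{Osekowski} A. Os\k{e}kowski, \emph{Sharp Martingale and Semimartingale
Inequalities}. Monografie Matematyczne \textbf{72}, Birkh\"auser, Basel, 2012.

\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected
with Stieltjes integration}. Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}
\end{document}
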